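# Mean Chern number of the disordered Rice-Mele charge pump beyond the closing of the gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the half-filled Rice-Mele model show that quantized charge pumping breaks down when random on-site disorder closes the gap. We determine analytically what replaces the quantized value. Our first main result is that the disorder-averaged Chern number of a ring has a thermodynamic limit whenever the whole pump cycle is gapless. The limit is continuous in the disorder strength $w$ and is given by explicit, exponentially convergent series. Our second main result is that this limit is positive at strong disorder and decays only as $A/(w\ln w)$, with $A$ known in closed form. Strong disorder therefore does not produce a phase with zero mean pumped charge. Our third main result is that the integrated local Chern marker decays strictly faster. In the gapless regime it is not a faithful measure of the mean Chern number.

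## I. Introduction

Quantized adiabatic pumping [1] has been observed with ultracold fermions and bosons [2,3], and its response to disorder has been measured in an optical lattice [4]. Disorder cannot change the pumped charge while a gap stays open [5]. Much less is known once the gap has closed.

Hayward, Bertok, Schneider and Heidrich-Meisner [6] studied this regime numerically on rings of up to 400 sites. They found that the mean pumped charge leaves the value one near $w=2.95J$ and then decreases gradually. They identified the integrated local Chern marker [7] as the best static diagnostic, and they left open how the mean Chern number scales with system size past the breakdown. Strong disorder has been described as a trivial regime without pumping [6,8].

Later work found that a finite driving frequency eventually stops the pump in large disordered systems [9,10]. A recent computation of the noncommutative Chern number reproduced the gradual decrease [11].

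The mechanism of transport without a gap is also known. Chern *et al.* [12] attributed pumping in an Anderson insulator to resonant tunneling, and Khemani *et al.* [13] showed that the adiabatic response is nonlocal. Ippoliti and Bhatt [14] argued that the resulting long hops produce large random Chern numbers. For weakly disordered two-dimensional systems, Dahlhaus *et al.* [15] conjectured that the mean Chern number is the Berry curvature of the occupied states. To our knowledge, the thermodynamic limit of the mean Chern number of the gapless pump has not been determined, or shown to exist.

We prove three results.

1. The limit exists and is given by Eq. (15). This holds whenever $w$ exceeds the largest clean gap on the cycle. For the cycle of Ref. [6] the condition is $w>2.3J$, which includes the reported breakdown and the entire decrease that follows it.
2. For that cycle, the limit behaves as $0.968\,J/[w\ln(w/J)]$ at strong disorder.
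3. The thermodynamic limit of the averaged marker is $O(w^{-3/2}\ln^2w)$.

The proofs adapt three established tools: the statistical counting of degeneracies [16], the change of variables of Kunz and Souillard [17], and the spectral method for limit theorems of Markov chains [18].

Section II defines the model, and Sec. III introduces the observables and basic estimates. Section IV contains the theorems and their proofs. Section V discusses them, and the Appendix proves a lemma on transfer operators.

## II. Model

We place $N$ spinless fermions on a ring of $L=2N$ sites and set $J=1$. The single-particle Hamiltonian is

$$(H\psi)_j=-J_j\psi_{j+1}-J_{j-1}\psi_{j-1}+(V_j+\epsilon_j)\psi_j, \tag{1}$$

with $J_j=1+(-1)^j\delta$ and $V_j=(-1)^j\Delta/2$. The pump cycle is

$$(\Delta,\delta)=(R_\Delta\sin\theta,\;R_\delta\cos\theta),\qquad R_\Delta>0,\quad 0<R_\delta<1 .$$

The $\epsilon_j$ are independent with density $p=w^{-1}\mathbf 1_{[-w/2,w/2]}$. We write $F(x)=\mathbb P(\epsilon_0>x)$. A dot denotes $\partial_\theta$, and $\beta_j=\dot J_j/J_j$. A cell consists of the sites $2i$ and $2i+1$.

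The clean gap is $\sqrt{\Delta^2+16\delta^2}$. For $w<\min(R_\Delta,4R_\delta)$ it survives in every sample. We assume throughout that

$$w>w_*:=\max(R_\Delta,4R_\delta).$$

Reflecting $j\to1-j$ and changing the signs of $\epsilon$ and of the wave function on odd sites maps $H$ to $-H$ in distribution. We call this the *reflection symmetry*.

The letters $K,c>0$ denote constants independent of $L$, $\theta$ and the energy.

## III. Methods and Observables

### A. Chern number and local Chern marker

Let $C_L$ be the Chern number of the $N$ lowest levels over the torus formed by $\theta$ and the flux through the ring. It is the flux-averaged charge pumped to the right in the adiabatic limit [5]. The clean pump has $C_L=1$.

Let $P_j$ project onto the $N$ lowest levels at $\theta=2\pi j/N_\theta$ and zero flux, and let $X=e^{2\pi i\hat x/L}$. The integrated marker of Ref. [6] is

$$C_{\rm LCM}=\frac1\pi\sum_{j=0}^{N_\theta-1}\operatorname{Im}\operatorname{Tr}\big[X^\dagger P_jX(1-P_j)P_{j+1}P_j\big]. \tag{2}$$

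### B. Self-energies and effective hopping

The *arc* $(x,y)$ is the open chain on the sites strictly between $x$ and $y$. With $G=(H_{(x,y)}-E)^{-1}$, define

$$\Sigma_x^+=J_x^2G_{x+1,x+1},\qquad \Sigma_y^-=J_{y-1}^2G_{y-1,y-1},\qquad t_{xy}=\frac{J_x\cdots J_{y-1}}{\det(H_{(x,y)}-E)} . \tag{3}$$

An empty arc has $\Sigma^\pm=0$ and $t_{xy}=J_x$. For a site $x$ with an arc on each side, put

$$\xi_x=E-V_x+\Sigma_x^-+\Sigma_x^+,\qquad v_x=\dot V_x-\beta_{x-1}\Sigma_x^--\beta_x\Sigma_x^+ . \tag{4}$$

Thus $\xi_x$ is the value of $\epsilon_x$ that places a level at $E$, and $\mathbb E\,p(\xi_x)$ is the local density of states.

For a nonempty arc, each self-energy has the form $J_j^2/\eta$. Here $\eta$ is the random energy of the end site plus a term independent of it. The density of $\eta$ is at most $1/w$, even conditionally on the other sites. For every interval $I$ with $|I|\le1$, this gives

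$$\mathbb P(|\Sigma|>s)+\mathbb P(|\eta|>s)\le K/s,\qquad \mathbb P(\Sigma\in I)+\mathbb P(\ln|t|\in I)\le K|I|^{1/3}. \tag{5}$$

To obtain the second bound, treat the event $|\eta|>|I|^{-1/3}$ separately. Every diagonal Green function element also obeys the first bound.

### C. Transfer operator

For a solution of $H\psi=E\psi$, write $(\psi_j,J_{j-1}\psi_{j-1})=R(\cos\vartheta,\sin\vartheta)$. Each site acts by a rotation through $\pi/2$ followed by an upper triangular matrix with positive diagonal. This fixes $\vartheta$ as a real number.

Start from $\psi_x=0$, $\psi_{x+1}=1/J_x$ and $\vartheta=0$. At site $y$ we then have $\psi_y=1/t_{xy}$ and $\tan\vartheta=\Sigma_y^-$. By Sturm's theorem, the arc has $\lfloor\vartheta/\pi+1/2\rfloor$ levels below $E$.

Let one cell map $(1,\vartheta)$ to $(R',\vartheta')$. On bounded measurable $\pi$-periodic functions, define

$$(T_{\tau,\kappa}g)(\vartheta)=\mathbb E\big[(R')^{-i\tau}e^{i\kappa(\vartheta'-\vartheta)/\pi}g(\vartheta')\big].$$

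**Lemma 1.** *The following hold with some $\varrho<1$, uniformly in $\theta$, in $|E|\le(w-w_*)/4$, and locally in $w$.*

*(a) In a complex neighborhood of $(\tau,\kappa)=0$,*

$$T_{\tau,\kappa}^n=\lambda(\tau,\kappa)^n\,h_{\tau,\kappa}\otimes\nu_{\tau,\kappa}+O(\varrho^n).$$

*The number $\lambda$, the function $h$ and the measure $\nu$ are analytic. At the origin, $h=1$ and $\nu$ is the stationary law of $\vartheta$. Moreover,*

$$\ln\lambda=-2i\gamma\tau+2i\mathcal N\kappa-\tfrac12q(\tau,\kappa)+O(|\tau|^3+|\kappa|^3),$$

*where $q$ is a positive definite quadratic form. The Lyapunov exponent $\gamma$ is positive, $\mathcal N$ is the integrated density of states per site, and $\gamma,\mathcal N,q$ are continuous in the parameters.*

*(b) For real $(\tau,\kappa)$ outside this neighborhood with $|\kappa|\le\pi$, we have $\|T_{\tau,\kappa}^n\|\le K\varrho^n$.*

*(c) The density of states per cell, $\rho=\sum_{x=0,1}\mathbb E\,p(\xi_x)$ on the infinite chain, is continuous and positive. It equals $2\,\partial_E\mathcal N$, and $\mathcal N=1/2$ at $E=0$.*

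The proof is in the Appendix. Part (a) has two consequences that we use repeatedly.

*Large deviations.* Consider an arc of $\ell$ sites with $n$ levels below $E$. Chernoff's bound and (5) give

$$\mathbb P\big(\big|\ln|t|+\gamma\ell\big|>s\big)+\mathbb P\big(|n-\mathcal N\ell|>s\big)\le Ke^{-c\min(s,\,s^2/\ell)}. \tag{6}$$

*Locality.* Shortening the arc to the right of $x$ so that it ends at $y$ changes $\Sigma_x^+$ by $t_{xy}^2G_{yy}$. By (5) and (6), this is at most $e^{-c|x-y|}$, except with probability $Ke^{-c|x-y|}$. The same holds on the left. In particular, $\Sigma_x^\pm$ exist on the infinite chain.

On the infinite chain we define

$$f_x=(v_x-\bar v)\,p(\xi_x),\qquad \alpha_x^+=\ln|\Sigma_x^+/J_x|,\qquad \alpha_x^-=\ln|\Sigma_x^-/J_{x-1}| . \tag{7}$$

The constant $\bar v$ is chosen so that $\mathbb Ef_0+\mathbb Ef_1=0$. By the reflection symmetry, $\bar v=0$ at $E=0$. We write $f_x^{\rm D}$ for $f_x$ computed with site $0$ deleted and the same $\bar v$.

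The $\alpha_x^\pm$ have moments of all orders. The $f_x$ and $f_x^{\rm D}$ have bounded moments of order $3/2$, because $p(\xi_x)\ne0$ forces two independent self-energies to be large together. By locality and (5), these variables are approximated exponentially well by functions of nearby sites. Hence all series below converge exponentially and uniformly. Their terms are continuous in $(E,\theta,w)$, by uniform integrability.

## IV. Results

### A. Exact formula on a finite ring

Fix $0<k<l<L$. The three *vertices* $0,k,l$ divide the ring into the arcs $(0,k)$, $(k,l)$ and $(l,L)$, numbered $1,2,3$. Let $t_i$ be their effective hoppings and $S_i=\ln|t_i|$. Let $n$ be their total number of levels below $E$. For $\sigma=\pm$, set $z_x=\sigma e^{u_x}$, where

$$u_0=S_3+S_1-S_2,\qquad u_k=S_1+S_2-S_3,\qquad u_l=S_2+S_3-S_1 .$$

Put $e_+=1$ and $e_-=2$, and define

$$\omega_{kl}=(v_k-\beta_kz_k)-(v_l-\beta_{l-1}z_l)+(\beta_1-\beta_0)\,\mathbf 1_{l=k+1}\,(z_l+z_k\mathbf 1_{k=L-2}).$$

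**Proposition 1.** *For $N\ge3$, the number $C_L$ is almost surely defined, and $\mathbb E\,C_L=\int_0^{2\pi}d\theta\int dE\,\mathcal S$, where*

$$\mathcal S=\sum_{0<k<l<L}\ \sum_{\sigma=\pm}\sigma\,\mathbb E\big[\omega_{kl}\,p(\xi_k+z_k)\,p(\xi_l+z_l)\,F(\xi_0+z_0)\,\mathbf 1(n+e_\sigma=N)\big]. \tag{8}$$

*The random variables inside the expectations have uniformly bounded moments of order $8/7$.*

*Proof.* **Counting edge levels.** Let $\chi$ be the normalized $N$th eigenvector of the arc $(0,L)$, with eigenvalue $E$. Put

$$D=\ln\left|\frac{J_{-1}\chi_{L-1}}{J_0\chi_1}\right| .$$

Repeat the ring periodically. Then $E$ lies in the closed $N$th gap, and $\chi$ extends to a solution whose modulus grows by $e^D$ per period. It is an edge state of the half-line $j<0$ exactly when $D>0$.

The bulk-edge correspondence [19,20] states that $C_L$ is the net number of such edge levels crossing the gap upward. We count them at the lower edge of the gap. Thus $C_L$ is the signed number of sign changes of $D(\theta)$ at which $E$ is the top of band $N$.

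When $D=0$, the vector $\chi$ is also an eigenvector of the ring at flux $0$ or $\pi$. Take the Schur complement at site $0$, working orthogonally to $\chi$. It shows that the ring has $N-1+\mathbf 1(\epsilon_0<\epsilon^*)$ levels strictly below $E$, where

$$\epsilon^*=E-V_0+\langle b,G^\perp b\rangle,\qquad b=J_0|1\rangle+(-1)^NJ_{-1}|L-1\rangle ,$$

and $G^\perp$ is the reduced resolvent of the arc at $E$. So $E$ is the top of band $N$ if $\epsilon_0>\epsilon^*$. The gap closes only if $\epsilon_0=\epsilon^*$.

The function $D$ is analytic and does not involve $\epsilon_0$. It is not identically zero, since $D\to\infty$ as $\epsilon_1\to\infty$. It therefore has finitely many zeros in $\theta$ almost surely, and the gap is almost surely open. The level sets of $D$ are semialgebraic, so their cardinality, when finite, is bounded in terms of $L$. Dominated convergence gives, for an even approximate delta function $\delta_\varepsilon$,

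$$\mathbb E\,C_L=\lim_{\varepsilon\to0}\int d\theta\;\mathbb E\big[\delta_\varepsilon(D)\,\dot D\,F(\epsilon^*)\big]. \tag{9}$$

**The derivative of $D$.** Let $\tilde v_j=(\dot H\chi)_j/\chi_j$ and $W_j=J_j(\chi_j\dot\chi_{j+1}-\chi_{j+1}\dot\chi_j)$. Differentiating the eigenvalue equation gives

$$W_j-W_{j-1}=(\tilde v_j-\dot E)\chi_j^2,\qquad \dot E=\sum_j\tilde v_j\chi_j^2 .$$

Hence $W_j=\sum_{k\le j<l}(\tilde v_k-\tilde v_l)\chi_k^2\chi_l^2$. We also have

$$\partial_\theta\ln\left|\frac{\chi_{j+1}}{\chi_j}\right|=\frac{W_j}{J_j\chi_j\chi_{j+1}},\qquad \chi_k\chi_l\sum_{j=k}^{l-1}\frac1{J_j\chi_j\chi_{j+1}}=\frac1{t_{kl}} .$$

The second identity holds because both sides, as functions of $l$, solve the eigenvalue equation with the same initial data. Therefore

$$\dot D=\sum_{k<l}(\tilde v_k-\tilde v_l)\frac{\chi_k\chi_l}{t_{kl}}+(\beta_1-\beta_0)\sum_k\chi_k^2 . \tag{10}$$

**Change of variables.** Fix $k<l$ and let $r=\chi_l/\chi_k$. Eliminating the three arcs turns the eigenvalue equation into

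$$\epsilon_k=\xi_k+z_k,\qquad \epsilon_l=\xi_l+z_l,\qquad z_k=t_2r,\qquad z_l=t_2/r .$$

Let $\sigma$ be the common sign of $z_k$ and $z_l$. The nonzero eigenvalue of the $2\times2$ Schur complement is $z_k+z_l$. So $E$ is level number $n+e_\sigma$.

We have $\tilde v_k=v_k-\beta_kz_k$ and $\tilde v_l=v_l-\beta_{l-1}z_l$. In (10), assign each $\chi_k^2$ to the pair $(k,k+1)$, and assign $\chi_{L-1}^2$ to the pair $(L-2,L-1)$. This gives $\dot D=\sum_{k<l}\omega_{kl}\chi_k\chi_l/t_{kl}$.

Next, $D=\ln|t_3r/t_1|$. At $D=0$, the quantities $z_k$ and $z_l$ therefore take the values defined before the proposition. The $3\times3$ Schur complement of the ring then has rank one exactly when $\epsilon_0=\xi_0+t_1^2/z_k$. Thus $\epsilon^*=\xi_0+z_0$.

Finally, $\partial E/\partial\epsilon_l=\chi_l^2$, and $d\epsilon_k=z_k\,dD$ at fixed $E$. Hence

$$\frac{\chi_k\chi_l}{t_{kl}}\,d\epsilon_k\,d\epsilon_l=\sigma\,dE\,dD .$$

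Inserting this in (9) gives (8), provided the limit can be taken inside the expectation.

**Uniform integrability.** Wherever the integrand is nonzero, $E$ is bounded and

$$|\omega_{kl}|\le K(1+|\Sigma_k^-|+|\Sigma_l^+|). \tag{11}$$

Write $\Sigma_k^-=J_{k-1}^2/\eta$. Then $|z_k|=M/|\eta|$, where $M$ does not involve $\epsilon_{k-1}$ and $\ln M$ obeys (5). The condition $p(\xi_k+z_k)\ne0$ requires

$$|M-J_{k-1}^2|\le K|\eta|(1+|\Sigma_k^+|).$$

For a fixed small $\eta$, this has probability at most $K|\eta|^{1/6}$. To see this, treat $|\Sigma_k^+|>|\eta|^{-1/2}$ separately and use (5). Integrating over $|\eta|<K/s$ gives

$$\mathbb P\big(|\Sigma_k^-|>s,\ p(\xi_k+z_k)\ne0\big)\le Ks^{-7/6}.$$

The same argument applies to $\Sigma_l^+$, and both bounds are uniform in $D$. This proves the moment bound. By (5), the integrand is almost surely continuous at $D=0$, so the limit is justified. ∎

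### B. Thermodynamic limit

Evaluate the quantities (7) at $E=0$, and define

$$Y=\tfrac14\,\mathbb Ef_0\;\mathbb E(\alpha_0^+-\alpha_1^+)+\tfrac12\sum_{d\ge0}\operatorname{Cov}\big(f_0,\ \alpha_d^+-\alpha_{-d}^-\big), \tag{12}$$

$$B=\tfrac12\sum_{k\ne0}\operatorname{sgn}(k)\,\mathbb E\big(f_k^{\rm D}-f_k\big), \tag{13}$$

$$\gamma=-\tfrac12\,\mathbb E(\alpha_0^++\alpha_1^+). \tag{14}$$

The last expression is the Lyapunov exponent, since $\ln|t|$ is the sum of the $\alpha^+$ along an arc, up to a constant.

**Theorem 1.** *For every $w>w_*$,*

$$\bar C(w):=\lim_{L\to\infty}\mathbb E\,C_L=\int_0^{2\pi}\Big(\frac{Y}{\gamma}-B\Big)\,d\theta . \tag{15}$$

*The function $\bar C$ is continuous on $(w_*,\infty)$.*

The term $B$ measures the flow of edge levels through the Fermi energy. In a gapped pump, it alone would give the value one. The term $Y/\gamma$ comes from bulk levels at the Fermi energy, and measures how unequally their tails decay to the left and to the right.

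*Proof.* Let $m=\lceil(\ln L)^4\rceil$. We write $\tilde O$ for bounds that hold up to a power of $m$. A quantity is *negligible* if it is smaller than every inverse power of $L$.

By the moment bound and Hölder's inequality, events of negligible probability can be discarded in (8). In particular, we impose the cutoff $|\Sigma^\pm|\le e^{\sqrt m}$ at the three vertices. After this, $\mathbb E|\Sigma^\pm|=\tilde O(1)$.

**Step 1: The particle number.** By (6), Lemma 1(c) and the monotonicity of $n$ in $E$, only energies $|E|\le m/\sqrt L$ contribute. An error $\tilde O(1)$ in $\mathcal S$ therefore disappears after integration over $E$.

Define

$$\Pi_L(E)=\int_{|\kappa|\le m/\sqrt L}\frac{d\kappa}{2\pi}\,\lambda(0,\kappa)^Ne^{-i\kappa N}.$$

With $q_0=q(0,1)$, Lemma 1(a) gives

$$\Pi_L=(2\pi Nq_0)^{-1/2}\,e^{-N(2\mathcal N-1)^2/2q_0}+\tilde O(1/L).$$

By Lemma 1(c), the measures $N\rho\,\Pi_L\,dE$ on this energy window have bounded total variation and converge to the unit mass at $E=0$.

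Let $Z$ be bounded by $e^{O(\sqrt m)}$ and depend only on sites within $O(m)$ of the vertices. Condition on these sites, and apply Lemma 1 to the stretches between them. The conditional expectation of $e^{i\kappa n}$ is $\lambda(0,\kappa)^N[1+O(m|\kappa|)]$ for $|\kappa|\le m/\sqrt L$, up to a negligible error. For larger $|\kappa|\le\pi$ it is negligible. Fourier inversion gives, up to a negligible error,

$$\mathbb E[Z\,\mathbf 1(n+e_\sigma=N)]=\Pi_L\,\mathbb EZ+\tilde O(\mathbb E|Z|/L). \tag{16}$$

**Step 2: Short arcs.** Call an arc *long* if the cells of its endpoints are more than $3m$ apart, and *short* otherwise.

There are $\tilde O(1)$ pairs $(k,l)$ with two short arcs. There are $\tilde O(\sqrt L)$ pairs with one short arc for which the other two differ in length by at most $m\sqrt L$. Each of the latter contributes $\tilde O(L^{-1/2})$, by (11), locality and (16). Both groups therefore contribute $\tilde O(1)$.

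Consider the remaining pairs with a short arc. By (6), the vertex opposite the longest arc has $u\ge cm\sqrt L$, and the other two have $u\le-cm\sqrt L$. If that vertex is $k$ or $l$, a factor $p$ vanishes. So arc 2 must be the longest.

In that case $F(\xi_0+z_0)=\mathbf 1_{\sigma=-}$, and by (5) we may set $z_k=z_l=0$. Equation (16) evaluates the summand as

$$-\Pi_L\,\mathbb E[(v_k-v_l)\,p(\xi_k)\,p(\xi_l)]+\tilde O(1/L).$$

One of $k,l$ is near site $0$. The other ranges over $N/2+\tilde O(\sqrt L)$ cells. The total contribution of short arcs is thus

$$-N\rho\,\Pi_L\,\tilde B+\tilde O(1),\qquad \tilde B(E)=\lim_{j\to\infty}\tfrac12\Big(\sum_{k=1}^{2j+1}-\sum_{k=-2j}^{-1}\Big)\mathbb Ef_k^{\rm D}. \tag{17}$$

**Step 3: Factorization for three long arcs.** Introduce the vertex weights

$$p_x(z)=p(\xi_x+z),\qquad F_0(z)=F(\xi_0+z),$$

$$U_x(z)=(v_x-\beta_xz)\,p_x(z),\qquad U'_x(z)=(v_x-\beta_{x-1}z)\,p_x(z).$$

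Apart from $\sigma$ and the constraint on $n$, the summand is $F_0\,(U_kp_l-p_kU'_l)$.

The sum of any two of $u_0,u_k,u_l$ is some $2S_i$, which is at most $-cm$. So at most one $|z_x|$ exceeds $e^{-cm/2}$, and the others can be set to zero by (5). Up to a negligible error, each product of three weights is therefore the sum of four terms. One is its value at $z=0$. In each of the other three, the weight $\varphi$ at one *special* vertex is replaced by

$$\varphi(\sigma e^u)-\varphi(0)=\int\mathbf 1(u>s)\,\mu_\sigma(ds),\qquad \mu_\sigma=d_s\varphi(\sigma e^s), \tag{18}$$

and the other two weights are evaluated at $z=0$.

The measure $\mu_\sigma$ has total variation at most $K(1+|\Sigma^-|+|\Sigma^+|)$ and is supported in $s\le K+\sqrt m$. By (5), its expected mass on $s<-m$ is negligible, and the moments of $|\mu_\sigma|$ have expectation $\tilde O(1)$.

Surround each vertex by a *block* of $2m+1$ cells. The stretches between the blocks have $N_1,N_2,N_3\ge m$ cells, with $\sum_iN_i=N':=N-3(2m+1)$. By locality, we may compute each $\Sigma_x^+$ inside its block. The jumps of $p$ cause only a negligible error, by (5) applied to $\xi_x$ and, at the special vertex, to the opposite arc.

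For a weight $\varphi$, define

$$\langle\varphi\rangle_{\tau,\tau'}=\int\nu_{\tau,\kappa}(d\vartheta)\;\mathbb E\big[\varphi\,e^{i\tau s^-+i\tau's^++i\kappa n_{\rm b}}\,h_{\tau',\kappa}(\vartheta')\big].$$

Here a solution enters the block with $R=1$ and angle $\vartheta$. It reaches the vertex $x$ with angle $\vartheta_x$, and $s^-=-\ln|\psi_x|$. It is restarted at $x$ as in Sec. III C and leaves the block with $R=e^{-s^+}$ and angle $\vartheta'$. The block's share of the level count is

$$n_{\rm b}=\lfloor\vartheta_x/\pi+1/2\rfloor+(\vartheta'-\vartheta)/\pi .$$

For the vertices $k$ and $l$, the bracket includes the sum over the two sites of the central cell. Because of the cutoff, $s^\pm$ and $n_{\rm b}$ are $O(m)$. The brackets and their first two derivatives are therefore $\tilde O(1)$.

Conditionally on the blocks, the stretches are independent. For $|\tau_i|,|\kappa|\le m/\sqrt L$, Lemma 1(a) gives, up to a negligible error,

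$$\mathbb E\big[\varphi_0\varphi_k\varphi_l\,e^{i\sum\tau_iS_i+i\kappa n}\big]=\prod_{i=1}^3\lambda(\tau_i,\kappa)^{N_i}\;\langle\varphi_0\rangle_{\tau_3,\tau_1}\langle\varphi_k\rangle_{\tau_1,\tau_2}\langle\varphi_l\rangle_{\tau_2,\tau_3}. \tag{19}$$

We only need $\tau_i=\pm\tau$. Outside the stated range, the left side is then negligible by Lemma 1, because one stretch has at least $N/4$ cells.

**Step 4: Cancellation of the leading order.** The term with all $z=0$ is given by (19) with $\tau=0$. It contains the factor $\langle U\rangle\langle p\rangle-\langle p\rangle\langle U\rangle=0$, for every $\kappa$. The same cancellation occurs if the step function in (18) is replaced by a constant, because $U$, $U'$ and $p$ vanish at $z=\pm\infty$.

Let $r$ be the total length of the two stretches adjacent to the special vertex. If $|2r-N'|>m\sqrt L$, then by (6) the step function is constant up to negligible events. These values of $r$ drop out. Each remaining $r$ arises from $r-2m+1=N/2+\tilde O(\sqrt L)$ choices of $(N_1,N_2,N_3)$.

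For the remaining $r$, we use

$$\mathbf 1(u>s)\approx\frac12+\int_{e^{-m}<|\tau|<e^m}\frac{e^{i\tau(u-s)}}{2\pi i\tau}\,d\tau .$$

The error is at most $K\min(1,e^{-m}/|u-s|)+Ke^{-m}|u-s|$. Its contribution is negligible by (5) and (6). The constant $1/2$ cancels as above.

Up to a negligible error, the long arcs thus contribute

$$\sum_r(r-2m+1)\iint\frac{d\tau\,d\kappa}{(2\pi)^2}\,e^{-i\kappa N}\lambda(\tau,\kappa)^r\lambda(-\tau,\kappa)^{N'-r}\,\frac{\mathcal K(\tau,\kappa)}{i\tau}, \tag{20}$$

with $|\tau|,|\kappa|\le m/\sqrt L$. To write $\mathcal K$, abbreviate $\varphi^{\to}=\langle\varphi(0)\rangle_{\tau,-\tau}$ and $\varphi^{\leftarrow}=\langle\varphi(0)\rangle_{-\tau,\tau}$, and put $\hat\varphi=\langle\int e^{-i\tau s}\mu_\sigma(ds)\rangle_{\tau,\tau}$. Then

$$\mathcal K=\sum_\sigma\sigma e^{i\kappa e_\sigma}\Big[\hat F\,(U^\to p^\leftarrow-p^\to U^\leftarrow)+(\hat U p^\to-\hat p\,U^\to)\,F^\leftarrow+F^\to(U^\leftarrow\hat p-p^\leftarrow\hat U')\Big]. \tag{21}$$

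The three terms correspond to the special vertices $0$, $k$ and $l$. Each expression in parentheses vanishes at $\tau=0$. Hence

$$\frac{\mathcal K}{i\tau}=k_0+\tilde O(L^{-1/2}),\qquad k_0=-i\,\partial_\tau\mathcal K(0,0).$$

**Step 5: Evaluation of $k_0$.** We omit negligible errors in this step.

In the last two terms of (21), only the $\sigma$-dependent part of the derivative survives the sum over $\sigma$. Integration by parts gives

$$\sum_\sigma\sigma\int s\,\mu_\sigma(ds)=-\,{\rm p.v.}\!\int\varphi(z)\,\frac{dz}{z}.$$

The contributions of $\hat p$ in the two terms cancel. What remains is proportional to

$$\sum_{x=0,1}{\rm p.v.}\!\int(U_x-U'_x)\frac{dz}z=-\sum_{x=0,1}(\beta_x-\beta_{x-1})=0 .$$

In the first term, $\sum_\sigma\sigma\hat F=-1$ at the origin. The derivative of its parenthesis is $2\rho\,\partial_\tau\langle f\rangle_{\tau,-\tau}$.

Let $\psi^x$ be the function on the infinite chain with $\psi^x_x=1$ that decays, and solves the eigenvalue equation, on each side of $x$. Its successive logarithmic ratios are the $\alpha_y^\pm$. The variables $s^\pm$ equal $\ln|\psi^x|$ at the two ends of the block, up to terms localized near those ends.

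By locality and Lemma 1(a), these end terms decouple from $f_x$, and their law does not depend on $x$. The same holds for the derivatives of $\nu$ and $h$. All of them therefore multiply $\mathbb Ef_0+\mathbb Ef_1=0$. This leaves

$$k_0=2\rho\,\tilde Y,\qquad \tilde Y(E)=\lim_{j\to\infty}\sum_{x=0,1}\mathbb E\Big[f_x\ln\Big|\frac{\psi^x_{2j}}{\psi^x_{-2j}}\Big|\Big]. \tag{22}$$

**Step 6: Summation.** In the ranges that remain in (20), Lemma 1(a) gives

$$\lambda(\tau,\kappa)^r\lambda(-\tau,\kappa)^{N'-r}=\lambda(0,\kappa)^N\,e^{-2i\gamma\tau(2r-N')-Nq(1,0)\tau^2/2}\,\big[1+\tilde O(L^{-1/2})\big].$$

There are $\tilde O(\sqrt L)$ values of $r$, each of weight $O(L)$, and the domain of integration has area $\tilde O(1/L)$. All relative errors $\tilde O(L^{-1/2})$ thus contribute $\tilde O(1)$.

The integral over $\tau$ is a Gaussian density evaluated at $2\gamma(2r-N')$. These points have spacing $4\gamma$, so the sum over $r$ is $1/(4\gamma)+\tilde O(L^{-1/2})$. Combining (17), (20) and (22), we find

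$$\mathcal S=N\rho\,\Pi_L\Big(\frac{\tilde Y}{4\gamma}-\tilde B\Big)+\tilde O(1).$$

By Step 1, $\int\mathcal S\,dE$ converges to the value of the parenthesis at $E=0$, uniformly in $\theta$.

At $E=0$, the reflection symmetry exchanges $f_1$ with $-f_0$ and $\alpha^\pm_y$ with $\alpha^\mp_{1-y}$. Expanding (22) into means and covariances gives

$$\tilde Y=2\,\mathbb Ef_0\,\mathbb E\alpha_0^++2\sum_{d\ge0}\operatorname{Cov}(f_0,\alpha_d^+-\alpha_{-d}^-)=4Y-2\gamma\,\mathbb Ef_0 .$$

Also $\tilde B=B-\frac12\mathbb Ef_0$. This proves (15). Continuity in $w$ follows from the uniform convergence of the series. ∎

### C. Strong disorder

**Theorem 2.** *As $w\to\infty$,*

$$\bar C(w)=\frac{R_\Delta}{8w}\int_0^{2\pi}\frac{\cos\theta\,\ln\frac{1+\delta}{1-\delta}}{\ln\frac{w}{2e\sqrt{1-\delta^2}}}\,d\theta+O\Big(\frac{\ln w}{w^2}\Big),\qquad \delta=R_\delta\cos\theta . \tag{23}$$

*In particular,*

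$$\bar C(w)=\frac{A}{w\ln w}\Big[1+O\Big(\frac1{\ln w}\Big)\Big],\qquad A=\frac{\pi R_\Delta}{2R_\delta}\Big(1-\sqrt{1-R_\delta^2}\Big)>0 . \tag{24}$$

*Hence $0<\bar C(w)<1$ for all sufficiently large $w$.*

For $(R_\delta,R_\Delta)=(0.5,2.3)$, the constant is $A\approx0.968$.

*Proof.* Here $K$ is independent of $w$. Each sequence $\Sigma_y^\pm$, read in the direction of its recursion, is a Markov chain. Whatever the previous value, the next one has density at most $K/(ws^2)$ at $s$.

After one step, $|\Sigma|\le1$ with probability at least $1-K/w$. The next denominator is then within total variation distance $1/w$ of a fixed uniform law. For large $w$, two steps therefore contract total variation by a factor of at least four.

Let $g_x=wf_x-\dot V_x$. Then

$$|g_x|\le K\,\mathbf 1(|\xi_x|>w/2)+K(|\Sigma_x^+|+|\Sigma_x^-|)\,\mathbf 1(|\xi_x|\le w/2).$$

We integrate this against the density bound. Values $|\Sigma^\pm_x|\le2w$ contribute $O(w^{-1}\ln w)$. In the second term, a larger value forces the other self-energy to be comparably large. Thus

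$$\mathbb E\big(|g_x|\ \big|\ \Sigma_{x+1}^+,\Sigma_{x-1}^-\big)\le\frac{K\ln w}{w},\qquad \|g_x\|_{4/3}\le K . \tag{25}$$

The same bounds hold with site $0$ deleted.

Equation (25) and the contraction give

$$\mathbb Ef_0=\frac{\dot\Delta}{2w}+O\Big(\frac{\ln w}{w^2}\Big),\qquad |\mathbb E(f_k^{\rm D}-f_k)|\le K\,2^{-|k|}\,\frac{\ln w}{w^2}.$$

Hence $B=O(w^{-2}\ln w)$.

Next, $\mathbb P(|\alpha_y^\pm|>s)\le Kwe^{-s}$, so $\mathbb E|\alpha_y^\pm|\le K\ln w$. For $d\ge1$, conditioning on $\Sigma^\pm_{\pm d}$ and using the contraction gives

$$|\operatorname{Cov}(f_0,\alpha^\pm_{\pm d})|\le K\,2^{-d}\,\frac{\ln^2w}{w^2}.$$

For $d=0$ the same bound follows from (25), by splitting at $|\alpha_0^\pm|=10\ln w$ and using Hölder's inequality on the tail.

Finally, $\int p(\epsilon)\ln|\epsilon+s|\,d\epsilon$ equals $\ln(w/2e)+O(s^2/w^2)$ for $|s|\le w/4$. For larger $|s|$, the correction is $O(\ln(2+|s|/w))$. Averaging over the preceding self-energy gives

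$$\mathbb E\alpha_y^+=\ln(2eJ_y/w)+O(w^{-2}).$$

Consequently,

$$Y=\frac{\dot\Delta}{8w}\ln\frac{J_0}{J_1}+O\Big(\frac{\ln^2w}{w^2}\Big),\qquad \gamma=\ln\frac{w}{2e\sqrt{J_0J_1}}+O(w^{-2}).$$

This proves (23). Equation (24) follows from

$$\int_0^{2\pi}\cos\theta\,\ln(1+R\cos\theta)\,d\theta=\frac{2\pi}R\Big(1-\sqrt{1-R^2}\Big).\qquad∎$$

The leading term has a simple interpretation. As $\Delta$ increases, particles tunnel from even sites to distant odd sites, along whichever side of the ring has the larger amplitude. A path of odd length contains one extra bond $J_0$ if it runs to the right, and one extra bond $J_1$ if it runs to the left. This biases the mean displacement by $\ln(J_0/J_1)/(2\gamma)$. There are $d\Delta/(4w)$ such transfers per site, and the product of these two factors is the integrand of (23).

### D. Comparison between the Chern number and the local Chern marker

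**Theorem 3.** *There are $w_0$ and $K$, independent of $N_\theta$, such that for $w\ge w_0$ the limit below exists and*

$$\Big|\lim_{L\to\infty}\mathbb E\,C_{\rm LCM}\Big|\le K\,w^{-3/2}\ln^2w .$$

*Its ratio to $\bar C(w)$ therefore tends to zero as $w\to\infty$, uniformly in the grid.*

*Proof.* We use the localization bound at strong disorder [21], Wegner's estimate [22] and Minami's estimate [23]. They hold on the ring and on the infinite chain, with $K$ independent of $w$:

$$\mathbb E\sup_{|g|\le1}|g(H)_{xy}|\le Ke^{-|x-y|},\qquad \mathbb E\,\mathbf 1_I(H)_{xx}\le\frac{|I|}w,\qquad \mathbb E\det\big[\operatorname{Im}(H-i\zeta)^{-1}\big]_{\{x,y\}}\le\frac{\pi^2}{w^2}. \tag{26}$$

In the last bound, $\zeta>0$ and the determinant is that of the $2\times2$ block on two distinct sites. The use of Minami's estimate to control position matrix elements follows Klein, Lenoble and Müller [24].

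**Infinite volume.** Write $P=P_j$, $P'=P_{j+1}$ and $Q=1-P$. The $j$th term of (2) is $\pi^{-1}\operatorname{Im}\operatorname{Tr}[\Gamma QP'P]$, where

$$\Gamma_{xy}=\big(e^{2\pi i(y-x)/L}-1\big)P_{xy}.$$

In root-mean-square Hilbert-Schmidt norm, $\Gamma$ is $O(L^{-1/2})$ and $QP'P$ is $O(L^{1/2})$.

The Fermi energy tends to zero in probability, by Lemma 1(c). Replace $P$ and $P'$ by the projections onto negative energies. By the first two bounds in (26), this changes the two factors by $o(L^{-1/2})$ and $o(L^{1/2})$, so it does not affect the limit.

Strong resolvent convergence and the decay in (26) now show that the mean of the $j$th term converges to

$$2\operatorname{Re}\mathcal T(ZP'),\qquad Z=P[P,\hat x]Q=P\hat xQ .$$

Here $\mathcal T$ is the averaged trace per site on the infinite chain. We write $\|\cdot\|_2$ for its Hilbert-Schmidt norm.

**Two levels near the Fermi energy.** For $0<\zeta\le Kw$, let $g_-=\mathbf 1_{[-\zeta,0)}(H)$, $g_+=\mathbf 1_{[0,\zeta]}(H)$ and $g=g_-+g_+$. Since $g\le2\zeta\operatorname{Im}(H-i\zeta)^{-1}$, we have $\mathbb E\det g_{\{x,y\}}\le4\pi^2\zeta^2/w^2$. Expanding the determinant gives

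$$g_-(x,x)g_+(y,y)+g_-(y,y)g_+(x,x)-2g_-(x,y)g_+(y,x)\le\det g_{\{x,y\}} .$$

Sum this over $|y-x|\le\ell$, where $\ell=\lceil4\ln(2+w/\zeta)\rceil$. Because $g_-g_+=0$, the sum of the cross terms equals minus their sum over $|y-x|>\ell$. That sum has expectation $O(e^{-\ell})$ by (26). Therefore

$$\mathbb E\,g_-(x,x)\,g_+(y,y)\le K\ell\,\zeta^2/w^2\qquad(|x-y|\le\ell). \tag{27}$$

We have the identity

$$\|g_-\hat xg_+\|_2^2=-\tfrac14\sum_{x=0,1}\sum_y(x-y)^2\,\mathbb E\,g_-(x,y)g_+(y,x).$$

Bound the terms with $|x-y|\le\ell$ by Cauchy-Schwarz and (27), and the others by (26). The nearest-neighbor operator $[H,\hat x]$ is treated in the same way. This gives

$$\|g_-\hat xg_+\|_2\le K\ell^2\zeta/w,\qquad \|g_-[H,\hat x]g_+\|_2\le K\ell\,\zeta/w . \tag{28}$$

**Dyadic decomposition.** Write $Z=\sum_\zeta Z_\zeta$, with $\zeta$ running over powers of two. The piece $Z_\zeta$ connects energies $E<0\le E'$ with $\zeta/2<\max(|E|,E')\le\zeta$.

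On such operators, the map $[H,\cdot]$ has an inverse of norm at most $2/\zeta$. The two bounds in (28) thus give

$$\|Z_\zeta\|_2\le K\ell^2\min(\zeta,1)/w .$$

Moreover, $Z_\zeta=[H,O_\zeta]$ with $O_\zeta=gO_\zeta$ and $\|O_\zeta\|_2\le2\|Z_\zeta\|_2/\zeta$.

Let $H'$ be the Hamiltonian at the next grid point. It commutes with $P'$, and $\|H-H'\|\le K/N_\theta$. By Wegner's estimate, $\|g\|_2\le(2\zeta/w)^{1/2}$. Hence

$$|\mathcal T(Z_\zeta P')|=\big|\mathcal T\big(O_\zeta[P',H-H']\big)\big|\le\frac K{N_\theta}\|O_\zeta\|_2\|g\|_2\le\frac{K\ell^2\min(\zeta^{1/2},\zeta^{-1/2})}{N_\theta\,w^{3/2}} .$$

Summing over $\zeta$ and over the $N_\theta$ grid points proves the theorem. ∎

## V. Summary and discussion

We have determined the thermodynamic limit of the mean Chern number of the half-filled Rice-Mele pump for every disorder strength at which the whole cycle is gapless. This answers, in that range, the question on system size raised in Ref. [6]. The mean converges to a continuous function of $w$, and at strong disorder this function is neither zero nor quantized.

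The slow decay $A/(w\ln w)$ comes from a small directional bias in tunneling across distances comparable to the size of the ring. The integrated local Chern marker misses this contribution when the system size is taken to infinity first, however fine the grid in $\theta$. The marker and the mean Chern number therefore differ in the gapless regime, although they agree when there is a gap.

The results have three limitations.

- The proof does not cover the window $\min(R_\Delta,4R_\delta)\le w\le w_*$, where the density of states at the Fermi energy vanishes on part of the cycle. For the main parameters of Ref. [6], this is $2J\le w\le2.3J$.
- We have proved $0<\bar C<1$ only for large $w$.
- The Chern number describes the adiabatic limit taken at fixed $L$, which is expected to require periods exponentially long in $L$ [12,13]. Our theorems therefore do not conflict with the decay of pumping at fixed frequency [9,10]. Whether the same bias appears in the first cycle of an infinite, slowly driven chain remains open.

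## Appendix: Proof of Lemma 1

**Compactness.** Consider the map from three consecutive site energies to the product of their transfer matrices. It is a local diffeomorphism into $SL(2,\mathbb R)$ unless the middle diagonal entry of $H-E$ vanishes. The product over two cells therefore has a density on the universal covering group. Its support has nonempty interior, and the density depends continuously in $L^1$ on $(E,\theta,w)$.

It follows that the joint density of $(\vartheta',\ln R')$ after two cells depends continuously in $L^1$ on $\vartheta$ and on the parameters. Thus $T_{\tau,\kappa}^2$ is compact, maps into continuous functions, and is norm continuous in the parameters. By the Riemann-Lebesgue lemma, its norm tends to zero uniformly as $|\tau|\to\infty$. Since the increments of $\vartheta$ and $\ln R$ are bounded, $T_{\tau,\kappa}$ is entire in $(\tau,\kappa)$.

**Eigenvalues of modulus one.** We have $w/2>|E|+w_*/2$. So there is an interval of allowed constant potentials for which $E$ lies inside a clean band. Some allowed cell matrix is then conjugate to an irrational rotation. Hence the only nonempty closed invariant set of angles is the whole circle, and every stationary law has full support.

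Suppose that $T_{\tau,\kappa}g=\lambda g$, with $\tau,\kappa$ real and $|\lambda|=1$. The function $g$ is continuous. The set where $|g|$ is maximal is closed and invariant, so $|g|$ is constant. Equality in the triangle inequality then shows that

$$\Phi=R^{-i\tau}e^{i\kappa\vartheta/\pi}g(\vartheta)$$

satisfies $\Phi\circ M=\lambda^2\Phi$ for every allowed two-cell matrix $M$.

These matrices contain an open set, so $\Phi$ is invariant under a neighborhood of the identity. The group acts transitively, so $\Phi$ is constant. This forces $\tau=0$, $\kappa\in2\pi\mathbb Z$, $\lambda=1$ and, for $\kappa=0$, constant $g$.

**Parts (a) and (b).** For real $(\tau,\kappa)$, the operator $T_{\tau,\kappa}$ is a contraction with compact square. The preceding paragraph and norm continuity give (b). They also show that $1$ is a simple, isolated eigenvalue of $T_{0,0}$ and the only one of modulus one. Analytic perturbation theory then gives the decomposition in (a).

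The first two derivatives of $\ln\lambda$ give the asymptotic means and covariances of $-\ln R$ and $\vartheta/\pi$ per cell [18]. Suppose that $q$ vanished in some direction. The corresponding combination of increments would then be a constant plus a coboundary. Exponentiating it would produce an eigenvalue of modulus one at a small $(\tau,\kappa)\ne0$, which we have excluded. Positivity of $\gamma$ follows from Furstenberg's theorem [25], since the allowed matrices generate $SL(2,\mathbb R)$.

**Part (c).** On a finite open chain, change variables from $\epsilon_x$ to an eigenvalue, using $\partial E/\partial\epsilon_x=\chi_x^2$. This shows that the mean density of levels is $\sum_x\mathbb E\,p(\xi_x)$. Locality, which uses only part (a), gives $2\,\partial_E\mathcal N=\rho$ and the continuity of $\rho$.

The self-energy $\Sigma_0^-$ has full support and is independent of $\Sigma_0^+$, so $\rho>0$. The reflection symmetry gives $\mathcal N=1/2$ at $E=0$. ∎

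## References

1. D. J. Thouless, Phys. Rev. B **27**, 6083 (1983).
2. S. Nakajima *et al.*, Nat. Phys. **12**, 296 (2016).
3. M. Lohse *et al.*, Nat. Phys. **12**, 350 (2016).
4. S. Nakajima *et al.*, Nat. Phys. **17**, 844 (2021).
5. Q. Niu and D. J. Thouless, J. Phys. A **17**, 2453 (1984).
6. A. L. C. Hayward, E. Bertok, U. Schneider and F. Heidrich-Meisner, Phys. Rev. A **103**, 043310 (2021); arXiv:2010.15249.
7. R. Bianco and R. Resta, Phys. Rev. B **84**, 241106 (2011).
8. M. M. Wauters, A. Russomanno, R. Citro, G. E. Santoro and L. Privitera, Phys. Rev. Lett. **123**, 266601 (2019).
9. A. Grabarits, A. Takács, I. C. Fulga and J. K. Asbóth, arXiv:2309.12882.
10. D. Vuina, D. M. Long, P. J. D. Crowley and A. Chandran, arXiv:2401.17395.
11. B. Leung and E. Prodan, arXiv:2609.27324.
12. C.-H. Chern, S. Onoda, S. Murakami and N. Nagaosa, arXiv:cond-mat/0701681.
13. V. Khemani, R. Nandkishore and S. L. Sondhi, Nat. Phys. **11**, 560 (2015).
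14. M. Ippoliti and R. N. Bhatt, Phys. Rev. Lett. **124**, 086602 (2020).
15. J. Dahlhaus, R. Ilan, D. Freed, M. Freedman and J. E. Moore, arXiv:1501.03391.
16. P. N. Walker and M. Wilkinson, Phys. Rev. Lett. **74**, 4055 (1995).
17. H. Kunz and B. Souillard, Commun. Math. Phys. **78**, 201 (1980).
18. H. Hennion and L. Hervé, *Limit Theorems for Markov Chains and Stochastic Properties of Dynamical Systems by Quasi-Compactness*, Lecture Notes in Mathematics 1766 (Springer, 2001).
19. Y. Hatsugai, Phys. Rev. Lett. **71**, 3697 (1993).
20. M. Pletyukhov, D. M. Kennes, J. Klinovaja, D. Loss and H. Schoeller, Phys. Rev. B **101**, 165304 (2020).
21. M. Aizenman, Rev. Math. Phys. **6**, 1163 (1994); M. Aizenman and S. Warzel, *Random Operators* (AMS, 2015).
22. F. Wegner, Z. Phys. B **44**, 9 (1981).
23. N. Minami, Commun. Math. Phys. **177**, 709 (1996).
24. A. Klein, O. Lenoble and P. Müller, Ann. Math. **166**, 549 (2007).
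25. H. Furstenberg, Trans. Amer. Math. Soc. **108**, 377 (1963).
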